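\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{{\bm{\Sigma}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gtor}{G_{\mathrm{tor}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{convention}{Conventions}
\numberwithin{equation}{section}

\begin{document}

\title[Toric orbifold Chow rings via line bundles]{Toric orbifold Chow
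  rings via \\ line bundles on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N35; Secondary 14C15, 14M25}

\begin{abstract}
  We give a short proof of the Borisov--Chen--Smith presentation for
  the orbifold Chow ring of a toric Deligne-Mumford stack, starting
  from the definition of the product by twisted stable maps.  One
  elementary lemma about line bundles on an orbifold projective line
  yields the moduli stack, the evaluation maps and the obstruction
  bundle.  The argument works over the integers and for every stacky
  fan.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Following Chen and Ruan~\cite{CR}, Abramovich, Graber and
Vistoli~\cite{AGV1} use twisted stable maps of degree zero to define a
product on the Chow group of the inertia stack of a smooth
Deligne-Mumford stack $\cX$.  The result is the orbifold Chow ring
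$A_{orb}^{*}(\cX)$.  Borisov, Chen and Smith~\cite{BCS} introduced
toric Deligne-Mumford stacks and determined this ring for them.  Our
aim is to derive their theorem from the cohomology of the line bundles
$\cO$, $\cO(-1)$ and $\cO(-2)$ on $\PP^{1}$.

A \emph{stacky fan} $\bS = (N, \Sigma, \beta)$ has three parts.  The
first is a finitely generated abelian group $N$ of rank $d$; we write
$c \mapsto \bar{c}$ for the map $N \to N_{\QQ} := N \otimes \QQ$.  The
second is a simplicial fan $\Sigma$ in $N_{\QQ}$ whose $n$ rays span
$N_{\QQ}$.  The third is a list $\beta = (b_{1}, \dotsc, b_{n})$ in
$N$ such that $\bar{b}_{i}$ generates the $i$-th ray.  From these data
one builds a diagonalizable group $G$ acting on an open set $Z
\subseteq \CC^{n}$, and the toric stack is $\cX(\bS) := [Z/G]$.  It is
called complete when $\Sigma$ is.

The \emph{deformed group ring} $\ZZ[N]^{\bS}$ has one basis element
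$y^{c}$ for each $c \in N$ with $\bar{c}$ in the support of $\Sigma$.
The product $y^{c} \cdot y^{c'}$ equals $y^{c+c'}$ when some cone
contains both $\bar{c}$ and $\bar{c}'$, and is zero when no cone does.
We can write $\bar{c} = \sum a_{i} \bar{b}_{i}$ in exactly one way with
$a_{i} \geq 0$ using only the rays of a single cone, and we set
$\deg y^{c} := \sum a_{i}$.  Put $\QQ[N]^{\bS} := \ZZ[N]^{\bS} \otimes
\QQ$.

\begin{theorem}[Borisov--Chen--Smith] \label{thm:main}
  For a complete toric Deligne-Mumford stack $\cX(\bS)$, we have an
  isomorphism of $\QQ$-graded rings
  \[
  A_{orb}^{*} \bigl( \cX(\bS) \bigr) \otimes \QQ \cong
  \frac{\QQ[N]^{\bS}}{\bigl\langle \sum_{i=1}^{n} \theta(b_{i})
    y^{b_{i}} : \theta \in \Hom(N, \ZZ) \bigr\rangle} \, .
  \]
\end{theorem}

Neither completeness nor rational coefficients would shorten the
argument, so we prove the following form.  Let $R$ be the symmetric
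algebra over $\ZZ$ of the character group of $G$.  Let $x_{i}$ act on
$R$ as the weight of the $i$-th coordinate line of $\CC^{n}$, and on
$\ZZ[N]^{\bS}$ as $y^{b_{i}}$.

\begin{theorem} \label{thm:integral}
  For every stacky fan $\bS$, we have an isomorphism of $\QQ$-graded
  rings
  $
  A_{orb}^{*} \bigl( \cX(\bS) \bigr) \cong \ZZ[N]^{\bS}
  \otimes_{\ZZ[x_{1}, \dotsc, x_{n}]} R
  $.
\end{theorem}

Parts of the original proof have been simplified before.  Chen and
Hu~\cite{CH} and Goldin, Holm and Knutson~\cite{GHK} treat abelian
orbifolds in cohomology; the view of a twisted sector as a monomial
with fractional exponents, which we adopt, comes from these papers.
General formulas for the obstruction bundle are given in \cite{JKK},
\cite{Hep} and \cite{EJK}.  Jiang and Tseng~\cite{JT} and Coleman and
Edidin~\cite{CE} obtain integral presentations when the $b_{i}$
generate the torsion of $N$.  The second of these papers takes the
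formula of \cite{EJK} as the definition of the product and, like
\cite{EM}, computes Chow rings by excision.  Closest to our
Section~\ref{sec:product} is the work of Kuang, Liu, Webb and
Xu~\cite{KLWX}.  Starting from the same orbifold lines, they determine
the moduli stack and the product for quotients of arbitrary smooth
varieties by diagonalizable groups.  Thus, the statements in that
section are known, and our contribution is their short proof in the
toric case.

The shortest route we know through this literature, from the
definition in \cite{AGV1} to Theorem~\ref{thm:main}, has four stages.
One identifies the moduli stack with the double inertia stack, finds
the obstruction bundle from Galois covers of $\PP^{1}$ and an orbifold
Riemann-Roch formula, computes the sectors by excision, and translates
into $N$ by means of the box of the fan.  We keep the excision and
replace the first two stages with Lemma~\ref{lem:line}.  A map to
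$\cX(\bS)$ is a list of line bundles and sections, and the lemma says
that a family of degree zero line bundles on an orbifold line is a
fixed bundle tensored with a bundle from the base.  The moduli stack
is then read off from $H^{0}$ and the obstruction bundle from $H^{1}$.
The last stage becomes a map of monoids.  We need no covers of curves,
no Riemann-Roch formula and no quotient stacky fans.  The smoothness
of the moduli stack, the associativity of the product and its
compatibility with the grading are consequences of the argument.

The description of maps by line bundles is due to Cox~\cite{Cox} for
varieties and to Perroni~\cite{Per} for stacks, and it is commonly
used to compute spaces of maps in quasimap theory; see \cite{CCK}.
Line bundles on root stacks are classified in \cite{Cad}.  The three
bundles on $\PP^{1}$ already appear in Proposition~6.3 in \cite{BCS},
as invariant direct images from a Galois cover.

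Section~\ref{sec:stack} describes $\cX(\bS)$ and its inertia stack.
Section~\ref{sec:module} constructs the isomorphism of
Theorem~\ref{thm:integral} as a map of graded modules, and
Section~\ref{sec:product} shows that it is multiplicative.

\begin{convention}
  The ground field is $\CC$.  Chow rings of quotient stacks are the
  integral equivariant Chow rings of \cite{EG}; tensoring with $\QQ$
  gives the rings used in \cite{BCS}.  We set $e(\lambda) := \exp(2
  \pi \sqrt{-1} \lambda)$ and apply $e$ to vectors one coordinate at a
  time.
\end{convention}

\section{Toric Stacks and Line Bundles} \label{sec:stack}

We begin by recalling the construction of $\cX := \cX(\bS)$ and
restating it in terms of line bundles.

Fix a presentation $0 \to \ZZ^{m} \xrightarrow{Q} \ZZ^{d+m} \to N \to
0$ and a matrix $B$ whose columns lift $b_{1}, \dotsc, b_{n}$ to
$\ZZ^{d+m}$.  The matrix $P := [B \; Q]$ has rank $d+m$, so it defines
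a surjection from $T := (\CC^{*})^{n+m}$ to $(\CC^{*})^{d+m}$.  The
group $G$ is the kernel.  Its character group is
$\Coker(P^{\mathsf{T}})$, denoted $\operatorname{DG}(\beta)$ in
\cite{BCS}, and therefore
\begin{equation} \label{eq:R}
  R = \ZZ[x_{1}, \dotsc, x_{n+m}] \big/ \bigl\langle
  \textstyle\sum_{i} P_{ki} x_{i} : 1 \leq k \leq d+m \bigr\rangle \, .
\end{equation}
Call $I \subseteq \{ 1, \dotsc, n \}$ a \emph{face} if the rays
indexed by $I$ lie in one cone of $\Sigma$.  The set $Z$ consists of
the $z \in \CC^{n}$ for which $\{ i : z_{i} = 0 \}$ is a face, and $G$
acts on it by $g \cdot z = (g_{1} z_{1}, \dotsc, g_{n} z_{n})$.

A $G$-torsor is a $T$-torsor together with a trivialization of the
induced $(\CC^{*})^{d+m}$-torsor.  Hence, a morphism $S \to \cX$ is
the same as a \emph{collection} on $S$, by which we mean
\begin{itemize}
\item line bundles $L_{1}, \dotsc, L_{n+m}$;
\item a nowhere vanishing section $w_{k}$ of $\bigotimes_{i}
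  L_{i}^{\otimes P_{ki}}$ for $1 \leq k \leq d+m$;
\item a section $z_{i}$ of $L_{i}$ for $1 \leq i \leq n$, such that
  $\{ i : z_{i} = 0 \}$ is a face at every point of $S$.
\end{itemize}
We also write $L_{i}$ for the universal bundles on $\cX$ and its
substacks, and we let $x_{i}$ act on their Chow rings as
$c_{1}(L_{i})$.

For $J \subseteq \{ 1, \dotsc, n \}$, let $\cX_{J}$ be the closed
substack on which $z_{i} = 0$ for all $i \in J$.  It is empty unless
$J$ is a face.  For $g$ in the torsion subgroup $\Gtor$ of $G$ and $1
\leq i \leq n$, define $a_{i}(g) \in [0,1)$ by $g_{i} = e(a_{i}(g))$.
Set $J(g) := \{ i : a_{i}(g) \neq 0 \}$ and $\cX_{g} := \cX_{J(g)} =
[Z^{g}/G]$.

\begin{lemma} \label{lem:inertia}
  The stack $\cX$ is smooth and Deligne-Mumford, and its inertia stack
  is $\coprod_{g \in \Gtor} \cX_{g}$.  A nonempty component $\cX_{g}$
  has age $\sum_{i=1}^{n} a_{i}(g)$.
\end{lemma}

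\begin{proof}
  As $I$ ranges over the faces, the affine open sets $U_{I} := \{ z :
  z_{i} \neq 0 \text{ for } i \notin I \}$ cover $Z$.  Because
  $\Sigma$ is simplicial, the columns of $Q$ together with the columns
  of $B$ indexed by $I$ are linearly independent.  Thus, the subgroup
  of $G$ defined by $g_{i} = 1$ for $i \in \{ 1, \dotsc, n \}
  \setminus I$ is finite.  Over $U_{I}$, the equation $g \cdot z = z$
  forces $g$ into this subgroup.  It follows that the stabilizers are
  finite and that the scheme $\{ (g,z) : g \cdot z = z \}$ is
  $\coprod_{g \in \Gtor} Z^{g}$.  The inertia stack is its quotient by
  $G$.

  The tangent bundle of the smooth stack $[Z/G]$ fits into the exact
  sequence
  \begin{equation} \label{eq:euler}
    0 \longrightarrow \Lie(G) \otimes \cO_{\cX} \longrightarrow L_{1}
    \oplus \dotsb \oplus L_{n} \longrightarrow T_{\cX} \longrightarrow
    0 \, .
  \end{equation}
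  Along $\cX_{g}$, the element $g$ acts trivially on the first term
  and by $e(a_{i}(g))$ on $L_{i}$, which gives the age.
\end{proof}

As a group, $A_{orb}^{*}(\cX)$ is therefore $\bigoplus_{g \in \Gtor}
A^{*}(\cX_{g})$, where the fundamental class $\one_{g}$ of $\cX_{g}$
is placed in degree $\sum_{i} a_{i}(g)$.  If $\cX_{g}$ is empty, then
$\one_{g} = 0$.

\section{The Additive Structure of $A_{orb}^{*}(\cX)$}
\label{sec:module}

Here we identify the two sides of Theorem~\ref{thm:integral} as graded
$R$-modules.  For a vector $v$ with at least $n$ coordinates, we
write
\[
\supp(v) := \{ i \leq n : v_{i} \neq 0 \} \, , \qquad \lfloor v
\rfloor := \bigl( \lfloor v_{1} \rfloor, \dotsc, \lfloor v_{n} \rfloor
\bigr) \, .
\]

\begin{lemma} \label{lem:chow}
  The ring $A^{*}(\cX_{J})$ is the quotient of $R$ by the monomials
  $x^{u}$, $u \in \NN^{n}$, for which $J \cup \supp(u)$ is not a face.
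\end{lemma}

\begin{proof}
  Allowing the $w_{k}$ and the $z_{i}$ with $i \notin J$ to be
  arbitrary sections embeds $\cX_{J}$ as an open substack in a vector
  bundle over $\mathcal{B}T$.  By homotopy invariance, the Chow ring
  of any such bundle is $A^{*}(\mathcal{B}T) = \ZZ[x_{1}, \dotsc,
  x_{n+m}]$.  The complement of $\cX_{J}$ is the union of the
  subbundles $\{ w_{k} = 0 \}$ and $\{ z_{i} = 0 : i \in I \}$, where
  $I$ is disjoint from $J$ and $I \cup J$ is not a face.  The Chow
  group of each subbundle is generated over $A^{*}(\mathcal{B}T)$ by
  its fundamental class, which pushes forward to $\sum_{i} P_{ki}
  x_{i}$ or $\prod_{i \in I} x_{i}$ respectively.  Now apply the
  excision sequence and \eqref{eq:R}.
\end{proof}

The groups $\Gtor$ and $N$ are linked by the additive monoid
\[
\Gamma := \bigl\{ v \in \QQ_{\geq 0}^{n} \times \QQ^{m} : Pv \in
\ZZ^{d+m} \bigr\} \big/ (0 \times \ZZ^{m}) \, .
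\]
On one side, $e(v)$ lies in $G$ precisely when $Pv$ is integral.
Separating integer and fractional parts thus gives a bijection
\begin{equation} \label{eq:floor}
  \Gamma \longrightarrow \Gtor \times \NN^{n} \, , \qquad v \longmapsto
  \bigl( e(v), \lfloor v \rfloor \bigr) \, ,
\end{equation}
and $v_{i} = \lfloor v_{i} \rfloor + a_{i}(e(v))$ for $i \leq n$.  On
the other side, let $c(v) \in N$ be the class of $Pv$.  Define $Y(v)
\in \ZZ[N]^{\bS}$ to be $y^{c(v)}$ if $\supp(v)$ is a face and zero
otherwise.

\begin{lemma} \label{lem:monoid}
  The map $Y$ extends to a surjective ring homomorphism from the
  monoid ring $\ZZ[\Gamma]$ to $\ZZ[N]^{\bS}$.  Its kernel is spanned
  by the $v$ whose support is not a face.
\end{lemma}

\begin{proof}
  The image of $c(v)$ in $N_{\QQ}$ is $\sum_{i \leq n} v_{i}
  \bar{b}_{i}$.  Given a basis element $y^{c}$, there is a unique $a
  \in \QQ_{\geq 0}^{n}$ supported on a face with $\bar{c} = \sum a_{i}
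  \bar{b}_{i}$.  Each lift of $c$ to $\ZZ^{d+m}$ equals $Ba + Qa'$ for
  a unique $a' \in \QQ^{m}$, and these $a'$ form one coset of
  $\ZZ^{m}$.  Hence, $y^{c} = Y(v)$ for exactly one $v \in \Gamma$.
  This proves surjectivity and determines the kernel.

  We have $\supp(v + v') = \supp(v) \cup \supp(v')$.  This union is a
  face if and only if both supports are faces and the images of $c(v)$
  and $c(v')$ lie in a common cone.  Since $c(v+v') = c(v) + c(v')$,
  we obtain $Y(v + v') = Y(v) \cdot Y(v')$.
\end{proof}

\begin{proposition} \label{pro:module}
  There is an isomorphism of $\QQ$-graded $R$-modules
  \[
  \Phi \colon \ZZ[N]^{\bS} \otimes_{\ZZ[x_{1}, \dotsc, x_{n}]} R
  \longrightarrow A_{orb}^{*}(\cX)
  \]
  such that $\Phi \bigl( Y(v) \bigr) = x^{\lfloor v \rfloor}
  \one_{e(v)}$ for all $v \in \Gamma$.
\end{proposition}

\begin{proof}
  For $i \leq n$, let $x_{i}$ act on $\ZZ[\Gamma]$ as the $i$-th unit
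  vector, which $Y$ sends to $y^{b_{i}}$.  By \eqref{eq:floor},
  $\ZZ[\Gamma]$ is free over $\ZZ[x_{1}, \dotsc, x_{n}]$ with a basis
  indexed by $\Gtor$.  Thus, $\ZZ[\Gamma] \otimes_{\ZZ[x_{1}, \dotsc,
    x_{n}]} R = \bigoplus_{g \in \Gtor} R$, and $v$ is the monomial
  $x^{\lfloor v \rfloor}$ in the summand indexed by $e(v)$.  Divide by
  the $R$-submodule generated by the $v$ whose support is not a face.
  By Lemma~\ref{lem:monoid}, the left side becomes the source of
  $\Phi$.  Since $\supp(v) = J(e(v)) \cup \supp(\lfloor v \rfloor)$,
  Lemma~\ref{lem:chow} shows that the right side becomes
  $\bigoplus_{g} A^{*}(\cX_{g})$.  Both $Y(v)$ and $x^{\lfloor v
    \rfloor} \one_{e(v)}$ have degree $v_{1} + \dotsb + v_{n}$.
\end{proof}

\section{The Multiplicative Structure of $A_{orb}^{*}(\cX)$}
\label{sec:product}

It remains to prove that $\Phi$ respects products.  We first spell out
the definition of the orbifold product from Section~6.2 in
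\cite{AGV1}.

Let $p_{1}, p_{2}, p_{3}$ be the points $0, 1, \infty$ of $\PP^{1}$.
Given positive integers $r_{1}, r_{2}, r_{3}$, let $\cC$ be the
orbifold line obtained by extracting an $r_{j}$-th root of each
divisor $p_{j}$.  If $t$ is a local coordinate at $p_{j}$, then $\cC$
is locally the quotient of the curve $s^{r_{j}} = t$ by
$\bm{\mu}_{r_{j}}$.  The isotropy group at $p_{j}$ has a distinguished
generator, which acts on the tangent line by $e(1/r_{j})$.

The only stable $3$-pointed curve of genus zero is $(\PP^{1}; p_{1},
p_{2}, p_{3})$, and a family of smooth twisted curves is canonically
the root stack of its coarse family along the markings; see
Section~4.2 in \cite{AGV2}.  Consequently, over a connected scheme
$S$, the moduli stack $\cK := \cK_{0,3}(\cX, 0)$ is the disjoint
union, over all $(r_{1}, r_{2}, r_{3})$, of the groupoids of
representable morphisms $f \colon \cC \times S \to \cX$ that contract
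each geometric fiber of $\pi \colon \cC \times S \to S$ to a point.
The map $\ev_{j}$ from $\cK$ to the inertia stack records the
restriction of $f$ to $p_{j} \times S$ and the automorphism induced by
the distinguished generator.  The map $\check{\ev}_{3}$ is $\ev_{3}$
with this automorphism inverted.  With $f$ the universal map, the
product is
\begin{equation} \label{eq:def}
  \gamma_{1} * \gamma_{2} := (\check{\ev}_{3})_{*} \bigl( \ev_{1}^{*}
  \gamma_{1} \cdot \ev_{2}^{*} \gamma_{2} \cdot c_{\mathrm{top}}(R^{1}
  \pi_{*} f^{*} T_{\cX}) \bigr) \, .
\end{equation}

The \emph{monodromy} of a line bundle at $p_{j}$ is the root of unity
by which the distinguished generator acts on its fiber.  For
$\lambda_{j} \in \frac{1}{r_{j}} \ZZ$, the bundle $\cO_{\cC}(\sum
\lambda_{j} p_{j})$ is generated near $p_{j}$ by $s^{-r_{j}
  \lambda_{j}}$.  It has degree $\sum \lambda_{j}$ and monodromies
$e(\lambda_{j})$.  Taking invariant sections is exact, so this bundle
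has the same cohomology as its direct image $\cO_{\PP^{1}}(\sum
\lfloor \lambda_{j} \rfloor p_{j})$.

\begin{lemma} \label{lem:line}
  Let $S$ be a connected scheme or algebraic stack, and let $L$ be a
  line bundle on $\cC \times S$ of degree zero on the fibers of $\pi$.
  Write its monodromies at $p_{1}$ and $p_{2}$ as $e(\lambda)$ and
  $e(\mu)$ with $\lambda, \mu \in [0,1)$.  Then
  \[
  L \cong \cO_{\cC} \bigl( \lambda p_{1} + \mu p_{2} - (\lambda + \mu)
  p_{3} \bigr) \boxtimes L'
  \]
  for a line bundle $L'$ on $S$.  In particular, $L|_{p_{j} \times S}
  \cong L'$ for every $j$, and the three monodromies have product $1$.
  Moreover,
  \begin{enumerate}
  \item[(a)] if $\lambda = \mu = 0$, then the sections of $L$ are the
    pullbacks of the sections of $L'$, and otherwise $L$ has no
    nonzero section;
  \item[(b)] if $\lambda + \mu > 1$, then $R^{1} \pi_{*} L \cong L'$,
    and otherwise $R^{1} \pi_{*} L = 0$.
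  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $e(\nu)$ be the monodromy at $p_{3}$.  The bundle $L(-\lambda
  p_{1} - \mu p_{2} - \nu p_{3})$ has trivial monodromies.  Averaging a
  local generator near a point of $p_{j} \times S$ therefore gives an
  invariant local generator, so this bundle is the pullback of its
  direct image $F$, a line bundle on $\PP^{1} \times S$.  The fiber
  degree $-(\lambda + \mu + \nu)$ of $F$ is an integer, and we make it
  zero by changing $\nu$ by an integer.  By cohomology and base
  change, $F$ is then the pullback of its direct image $L'$, a line
  bundle on $S$.  This gives the isomorphism.  It follows that
  \[
  R^{q} \pi_{*} L \cong H^{q} \bigl( \PP^{1}, \cO(- \lceil \lambda +
  \mu \rceil) \bigr) \otimes L' \, ,
  \]
  and $\lceil \lambda + \mu \rceil$ is $0$, $1$ or $2$.  Parts (a) and
  (b) follow.
\end{proof}

For $g, h \in \Gtor$, let $\cK_{g,h}$ be the open and closed substack
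of $\cK$ which $\ev_{1}$ maps to $\cX_{g}$ and $\ev_{2}$ maps to
$\cX_{h}$.

\begin{proposition} \label{pro:moduli}
  The map $\check{\ev}_{3}$ is an isomorphism from $\cK_{g,h}$ onto
  the closed substack $\cX_{J(g) \cup J(h)}$ of $\cX_{gh}$.
\end{proposition}

\begin{proof}
  An object $f$ of $\cK_{g,h}$ over a connected scheme $S$ is a
  collection $(L_{i}, w_{k}, z_{i})$ on some $\cC \times S$.  On each
  geometric fiber, $f$ factors through the classifying stack of a
  finite group, so the $L_{i}$ are torsion there.  Thus,
  \begin{equation} \label{eq:type}
    \text{each $L_{i}$ has fiber degree zero and monodromies $g_{i},
      h_{i}$ at $p_{1}, p_{2}$.}
  \end{equation}
  By Lemma~\ref{lem:line}, the generator at $p_{3}$ acts by
  $(gh)^{-1}$, so $\check{\ev}_{3}$ maps to $\cX_{gh}$.  The morphism
  $f$ is representable when it is injective on isotropy groups, that
  is, when $r_{1}, r_{2}, r_{3}$ are the orders of $g$, $h$, $gh$.
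  This determines $\cC$.

  Fix this $\cC$, consider all collections on $\cC \times S$
  satisfying \eqref{eq:type}, and restrict them to $p_{3} \times S$.
  We examine the three kinds of data in turn.
  \begin{itemize}
  \item Restriction is an equivalence from the possible $L_{i}$ to the
    line bundles on $S$.  It is essentially surjective because, for
    our $r_{j}$, the bundle displayed in Lemma~\ref{lem:line} exists
    for every $L'$.  It is fully faithful by part~(a) applied to the
    bundle of homomorphisms between two choices of $L_{i}$.
  \item Since $g, h \in G$, the bundle $\bigotimes_{i} L_{i}^{\otimes
      P_{ki}}$ has trivial monodromies.  By part~(a), the choices of
    $w_{k}$ on $\cC \times S$ and on $S$ correspond bijectively.
  \item Again by part~(a), the section $z_{i}$ is zero if $i \in J(g)
    \cup J(h)$.  For the other $i$, it is the pullback of an arbitrary
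    section on $S$.  In particular, the set $I = \{ i : z_{i} = 0 \}$
    is constant along each fiber, so we may test at $p_{3}$ whether it
    is a face.
  \end{itemize}
  Hence, restriction is an equivalence from the collections satisfying
  \eqref{eq:type} to $\cX_{J(g) \cup J(h)}(S)$.

  Finally, every such collection belongs to $\cK_{g,h}$.  Indeed, a
  geometric fiber maps into one chart $[U_{I}/G]$.  The orbits in the
  affine variety $U_{I}$ all have the same dimension, so they are
  closed and invariant functions separate them.  These functions are
  constant on the complete curve $\cC$, so the fiber is contracted.
\end{proof}

\begin{proposition} \label{pro:product}
  For $g, h \in \Gtor$ and $\gamma, \gamma' \in R$, we have
  \[
  (\gamma \one_{g}) * (\gamma' \one_{h}) = \gamma \gamma' \,
  x^{\lfloor a(g) + a(h) \rfloor} \, \one_{gh} \, .
  \]
\end{proposition}

\begin{proof}
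  Identify $\cK_{g,h}$ with $\cX_{J(g) \cup J(h)}$ and apply
  Lemma~\ref{lem:line} to $f^{*} L_{i}$, where $f$ is the universal
  map.  Restricting to $p_{3}$ shows that $L' \cong L_{i}$.
  Restricting to $p_{1}$ and $p_{2}$ then gives $\ev_{1}^{*} x_{i} =
  \ev_{2}^{*} x_{i} = x_{i}$, so the first two factors in
  \eqref{eq:def} contribute $\gamma \gamma'$.  Since $\cO$ has no
  higher direct images under $\pi$, the sequence \eqref{eq:euler} and
  part~(b) give
  \[
  R^{1} \pi_{*} f^{*} T_{\cX} \cong \bigoplus_{i=1}^{n} R^{1} \pi_{*}
  f^{*} L_{i} \cong \bigoplus_{a_{i}(g) + a_{i}(h) > 1} L_{i} \, .
  \]
  Inside $\cX_{gh}$, the substack $\cX_{J(g) \cup J(h)}$ is cut out
  transversally by the $z_{i}$ with $a_{i}(g) + a_{i}(h) = 1$.  Its
  class is the product of the corresponding $x_{i}$, even when it is
  empty.  By the projection formula, \eqref{eq:def} equals $\gamma
  \gamma' \one_{gh}$ times one factor $x_{i}$ for each $i$ with
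  $a_{i}(g) + a_{i}(h) \geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
  Let $v, v' \in \Gamma$ and set $g := e(v)$, $h := e(v')$.  Since
  $\lfloor v + v' \rfloor = \lfloor v \rfloor + \lfloor v' \rfloor +
  \lfloor a(g) + a(h) \rfloor$, Proposition~\ref{pro:product} and
  Lemma~\ref{lem:monoid} give
  \[
  \Phi \bigl( Y(v) \bigr) * \Phi \bigl( Y(v') \bigr) = x^{\lfloor v +
    v' \rfloor} \one_{e(v+v')} = \Phi \bigl( Y(v) \cdot Y(v') \bigr)
  \, .
  \]
  Both products are $R$-bilinear and the $Y(v)$ span the source of
  $\Phi$ over $R$.  Therefore, the graded isomorphism of
  Proposition~\ref{pro:module} is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Because $Q$ has rank $m$, the relations in \eqref{eq:R} eliminate
  $x_{n+1}, \dotsc, x_{n+m}$ over $\QQ$.  The remaining relations come
  from the row vectors $\theta \in \QQ^{d+m}$ with $\theta Q = 0$.
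  These are the elements of $\Hom(N, \ZZ) \otimes \QQ$, and $\theta B
  = (\theta(b_{1}), \dotsc, \theta(b_{n}))$.  Hence,
  \[
  R \otimes \QQ = \QQ[x_{1}, \dotsc, x_{n}] \big/ \bigl\langle
  \textstyle\sum_{i=1}^{n} \theta(b_{i}) x_{i} : \theta \in \Hom(N,
  \ZZ) \bigr\rangle \, ,
  \]
  and we conclude by tensoring Theorem~\ref{thm:integral} with $\QQ$.
\end{proof}

All three bundles on $\PP^{1}$ occur in the following example.

\begin{example}
  Let $\cX$ be the weighted projective stack $\PP(1,2,3,3)$, so that
  $G = \CC^{*}$, and take $g = h = e(1/3)$.  Then $a(g) =
  (\frac{1}{3}, \frac{2}{3}, 0, 0)$.  For a map in $\cK_{g,g}$, the
  direct images of $L_{1}, \dotsc, L_{4}$ on $\PP^{1}$ are $\cO(-1)$,
  $\cO(-2)$, $\cO$, $\cO$.  The sections of the last two bundles give
  $\cK_{g,g} \cong \PP(3,3)$, and $H^{1}$ of the second gives the
  obstruction bundle $L_{2}$.  The resulting identity $\one_{g} *
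  \one_{g} = x_{2} \one_{g^{2}}$ corresponds to the equation $2 a(g) =
  (0,1,0,0) + (\frac{2}{3}, \frac{1}{3}, 0, 0)$ in $\Gamma$.
\end{example}

\end{document}
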